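\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Cogen}{Cogen}
\DeclareMathOperator{\Prod}{Prod}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\AMod}{A\text{-}\mathrm{Mod}}
\newcommand{\ModA}{\mathrm{Mod}\text{-}A}
\newcommand{\lten}{\otimes_A^{\mathbf L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ccal}{\mathcal{C}}
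\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}

\begin{document}

\title[Torsion pairs from chains of ring epimorphisms]{A direct approach to torsion pairs from chains of ring epimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Angeleri H\"ugel and Hrbek which parametrizes the minimal cosuspended TTF triples and the minimal cosilting objects over a ring of weak global dimension at most one by chains of homological ring epimorphisms. The TTF triple of a chain is constructed by hand, with a closed formula for its co-t-structure, and the chain is recovered from the triple by taking kernels and cokernels of module maps. We also shorten the proof that homotopically smashing t-structures over hereditary rings are compactly generated.
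\end{abstract}
\maketitle

\section{Introduction}

Over a commutative noetherian ring, the compactly generated t-structures in the derived category correspond to chains of specialization-closed subsets of the spectrum \cite{AJSa}. Over a ring $A$ of weak global dimension at most one, a natural substitute for such a subset is a homological ring epimorphism $A\to B$, since these epimorphisms classify the smashing subcategories \cite{KS,BS}. Angeleri H\"ugel and Hrbek combined the two ideas. Their parametrization theorem \cite[Theorem 5.12]{AH} says that the chains $\cdots\le\lambda_n\le\lambda_{n+1}\le\cdots$ of homological ring epimorphisms $\lambda_n\colon A\to B_n$ correspond bijectively to the minimal cosuspended TTF triples $(\Ucal,\Vcal,\Wcal)$ in $\DD(\AMod)$, and it identifies the chains which give cosilting objects.

The purpose of this note is to prove that theorem, in full, by elementary means (Theorem~\ref{main}). In \cite{AH}, the two torsion pairs attached to a chain come from the approximation theory of definable subcategories \cite{LV}. For the converse, the aisle $\Ucal$ is first shown to be cogenerated by pure-injective objects, using \cite{LV} and epimorphisms of dg algebras \cite{NS}. From this it is deduced that $\Ucal$ is determined on cohomology, and the chain is then found by a study of truncation triangles. The construction has since been applied in \cite{BH,ALLT}, but we know of no other proof of the theorem. Three observations allow us to do without these tools.

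First, the character dual of any complex splits into its cohomologies (Lemma~\ref{split}). This one fact gives all the reductions to modules that we need, among them the theorem of Bazzoni and Hrbek that definable subcategories are determined on cohomology \cite[Theorem 3.4]{BH}.

Second, the co-t-structure $(\Vcal,\Wcal)$ can be written down. If $E$ is a suitable injective resolution of an object, then its approximation by $\Vcal$ is the complex
\[
\cdots\to\Hom_A(B_n,E^n)\to\Hom_A(B_{n+1},E^{n+1})\to\cdots,
\]
mapped to $E$ by evaluation at $1$ (Proposition~\ref{cot}). This is a version for chains of Banaschewski's description of torsion-free covers \cite{Ba}. The t-structure $(\Ucal,\Vcal)$ is obtained by iterating ordinary truncations countably many times.

Third, the aisle plays no role in the converse. The chain can be read off from $\Vcal$ alone, in two short steps inside the module category (Proposition~\ref{converse}). The underlying idea of recovering a wide subcategory from a torsion-free class is due to Ingalls and Thomas \cite{IT}; see \cite{AS} for large modules and \cite{SR,Sa} for its use with t-structures.

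The definitions, and the formulas for the coaisle and the cosilting object, are those of \cite{AH}, but no result of that paper is assumed. Besides basic facts on derived categories, the proof uses Lazard's theorem and the dictionary between ring epimorphisms and bireflective subcategories. As a complement, we give a short proof of the telescope theorem for t-structures over hereditary rings \cite[Theorem 3.11]{AH}.

Section 2 fixes the terminology and contains two lemmas on definable subcategories. Section 3 treats a single epimorphism. In Section 4 we pass to chains and prove the parametrization theorem. Section 5, which is independent of the others, deals with hereditary rings.

\section{Preliminaries}

\subsection{Notation and duality}
Unless stated otherwise, $A$ is a ring of weak global dimension at most one and modules are left modules. We write $\DD=\DD(\AMod)$, and $\Hom$ without a subscript is taken in the derived category. The standard t-structures are $(\DD^{\le n},\DD^{>n})$, with truncation $\tau^{\le n}$. For a class $\Scal\subseteq\DD$ and a set of integers $J$, we put
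\[
{}^{\perp_J}\Scal=\{X\in\DD\mid \Hom(X,S[j])=0\text{ for all }S\in\Scal,\ j\in J\},
\]
and define $\Scal^{\perp_J}$ dually. For classes of modules, the same symbols refer to $\Ext_A^j$ in $\AMod$. Further, $\Cogen\Scal$ and $\Prod\Scal$ consist of the submodules, respectively the direct summands, of products of modules in $\Scal$.

Let $(-)^+=\Hom_\Z(-,\Q/\Z)$. (An injective cogenerator over another commutative base ring would serve equally well.) For $X\in\DD$ and a complex $T$ of right modules, adjunction gives
\begin{equation}\label{adj}
\Hom(X,T^+[k])\cong H^{-k}(T\lten X)^+\cong\Hom(T,X^+[k]).
\end{equation}
For compact $S$ we have $\Hom(S,X)\cong H^0(S^*\lten X)$, where $S^*=\mathbf{R}\!\Hom_A(S,A)$. We use the Milnor sequences for countable homotopy limits and colimits \cite{BN}, and two standard facts valid over any ring.
\begin{enumerate}
\item[(F)] A bounded complex $F$ of flat right modules is a direct limit of bounded complexes of finitely generated free modules (Lazard's theorem; see \cite[Theorem 1.1]{CH}). Hence $H^0(F\otimes_A-)\cong\varinjlim_i\Hom(S_i,-)$ for an inverse system of compact objects $S_i$.
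\item[(I)] Every object of $\DD$ is isomorphic to the inverse limit of a tower of complexes $\cdots\to E_2\to E_1\to E_0=0$ whose maps are degreewise split surjections, each kernel being a direct summand of a product of shifts of $A^+$ \cite[\S3.2]{Ke}.
\end{enumerate}

\subsection{TTF triples and cosilting objects}
A \emph{torsion pair} $(\Ucal,\Vcal)$ in $\DD$ consists of two subcategories closed under summands such that $\Hom(\Ucal,\Vcal)=0$ and every $X$ lies in a triangle $U\to X\to V\to U[1]$ with $U\in\Ucal$, $V\in\Vcal$. Either class determines the other, and both are closed under extensions. The pair is a \emph{t-structure} if $\Ucal[1]\subseteq\Ucal$, and a \emph{co-t-structure} if $\Ucal[-1]\subseteq\Ucal$. A \emph{cosuspended TTF triple} $(\Ucal,\Vcal,\Wcal)$ is formed by a t-structure $(\Ucal,\Vcal)$ and a co-t-structure $(\Vcal,\Wcal)$.

An object $C$ is \emph{cosilting} if $({}^{\perp_{\le0}}C,{}^{\perp_{>0}}C)$ is a t-structure, and two cosilting objects are \emph{equivalent} if they give the same t-structure. A morphism $h$ is \emph{phantom} if $\Hom(S,h)=0$ for all compact $S$. An object is \emph{pure-injective} if every phantom map into it is zero. By \eqref{adj} and (F), the dual $F^+$ of a bounded complex of flat modules is pure-injective, and hence so is any product of such duals.

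\subsection{Definable subcategories}
A subcategory $\Vcal\subseteq\DD$ is \emph{definable} if
\[
\Vcal=\{X\mid\Hom(f,X)=0\text{ for all }f\in\Phi\}
\]
for a set $\Phi$ of maps between compact objects. Completing each $f$ to a triangle shows that one may equally ask for $\Hom(f,X)$ to be surjective. We say that $\Vcal$ is \emph{determined on cohomology} if $X\in\Vcal$ holds exactly when $H^n(X)[-n]\in\Vcal$ for all $n$.

\begin{lemma}\label{split}
For every morphism $g$ in $\DD(\ModA)$, the class $\{X\mid H^0(g\lten X)=0\}$ is determined on cohomology. In particular, so are all definable subcategories, and all classes $\{X\mid H^j(T\lten X)=0\}$ with $T\in\DD(\ModA)$ and $j\in\Z$.
\end{lemma}
\begin{proof}
Put $Y=X^+$. Each $H^n(Y)$ is the dual of a module of flat dimension at most one, so it has an injective resolution $0\to H^n(Y)\to Q^0\to Q^1\to0$. We now argue as for hereditary rings. Extend $H^n(Y)\to Q^0$ to $\Coker d_Y^{n-1}$, and extend the induced map $\operatorname{Im}d_Y^n\to Q^1$ to $Y^{n+1}$. This gives a chain map $Y\to(Q^0\to Q^1)[-n]$ which is bijective on $H^n$. Taken together, these maps show that
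\[
X^+\cong\prod_nH^n(Y)[-n]\cong\Big(\bigoplus_nH^n(X)[-n]\Big)^+.
\]
By \eqref{adj}, the vanishing of $H^0(g\lten X)$ depends only on $X^+$, and the first claim follows. For the others, take $g=f^*$ with $f\in\Phi$, or $g=\mathrm{id}_{T[j]}$.
\end{proof}

The next lemma is a standard product argument; compare \cite{Kr}.

\begin{lemma}\label{definable}
Let $\Vcal$ be the class of objects annihilated by a family of functors $H^0(F\otimes_A-)$, where the $F$ are bounded complexes of flat right modules. If $\Vcal$ is closed under products, then it is definable.
\end{lemma}
\begin{proof}
Let $\Phi$ consist of all maps $f$ between compact objects with $\Hom(f,\Vcal)=0$, and suppose that $\Hom(\Phi,X)=0$. We have to show that $H(X)=0$ for each functor $H$ in the family. By (F), write $H=\varinjlim\Hom(S_i,-)$, with transition maps $f_{ik}\colon S_k\to S_i$, and fix $i$. If no $f_{ik}$ lies in $\Phi$, choose for each $k\ge i$ a map $g_k\colon S_i\to V_k$ with $V_k\in\Vcal$ and $g_kf_{ik}\ne0$. Then $(g_k)_k$ defines a non-zero element of $H(\prod_kV_k)=0$, which is absurd. So some $f_{ik}$ lies in $\Phi$, and $\Hom(S_i,X)$ has zero image in $H(X)$.
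\end{proof}

\section{Ring epimorphisms and cosilting classes}

In this section we attach a functor $\Gamma$ to a homological ring epimorphism, and we use it to describe the minimal cosilting classes.

\subsection{Homological epimorphisms}
A subcategory of $\AMod$ is \emph{bireflective} if it is closed under products, coproducts, kernels and cokernels. We recall the following from \cite{GdP,GL,Sch}. Sending a ring epimorphism $\lambda\colon A\to B$ to $\Xcal=B\text{-Mod}\subseteq\AMod$ is a bijection from ring epimorphisms, up to isomorphism under $A$, to bireflective subcategories. One has $\Xcal\subseteq\Xcal'$ if and only if $\lambda$ factors through $\lambda'$, and then we write $\lambda\le\lambda'$. The class $\Xcal$ is closed under extensions if and only if $\Tor_1^A(B,B)=0$. Over our ring this means that $\lambda$ is \emph{homological}, that is, $B\lten B\cong B$.

Fix such a $\lambda$. Let $I$ be the complex of bimodules $A\xrightarrow{\lambda}B$ in degrees $0$ and $1$, and put
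\[
\Ccal=\Cogen\Xcal,\qquad\Gamma=I\lten-,\qquad\Lcal=\Ker(B\lten-)\subseteq\DD.
\]
There are natural triangles $\Gamma X\to X\to B\lten X\to\Gamma X[1]$. Since $B\lten B\cong B$, the functor $\Gamma$ takes values in $\Lcal$ and annihilates all complexes of $B$-modules. By adjunction $\Hom(\Lcal,B\lten X)=0$, so $\Gamma$ is right adjoint to the inclusion of $\Lcal$.

Pulling back $\lambda$ along a surjection from a free right module onto $B$, we see that $I$ is quasi-isomorphic to a complex of flat right modules in degrees $0$ and $1$. In particular, $\Gamma\DD^{>n}\subseteq\DD^{>n}$.

\begin{lemma}\label{gamma}
A module $M$ lies in $\Ccal$ if and only if $H^0\Gamma M=0$, and it lies in $\Xcal$ if and only if $\Gamma M=0$.
\end{lemma}
\begin{proof}
The functor $\Gamma$ vanishes on $\Xcal$, and $H^0\Gamma$ is left exact on modules, so it vanishes on $\Ccal$. The converse implications follow from the exact sequence
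\begin{equation}\label{eta}
0\to\Tor_1^A(B,M)\to H^0\Gamma M\to M\xrightarrow{\eta_M}B\otimes_AM\to H^1\Gamma M\to0.\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{kercoker}
If $f\colon M\to N$ is a map with $M\in\Xcal$ and $N\in\Ccal$, then $\Ker f\in\Xcal$ and $\Coker f\in\Ccal$. Moreover, $\Xcal$ is the only bireflective subcategory which cogenerates~$\Ccal$.
\end{lemma}
\begin{proof}
Embed $N$ in some $N'\in\Xcal$. The composite $M\to N'$ has its kernel and cokernel in $\Xcal$. The former is $\Ker f$ and the latter contains $\Coker f$. This argument applies to any bireflective $\Xcal'$ with $\Cogen\Xcal'=\Ccal$. Now embed $M\in\Xcal$ in some $Y\in\Xcal'$. Then $Y/M\in\Ccal$, and therefore $M=\Ker(Y\to Y/M)\in\Xcal'$. By symmetry, $\Xcal=\Xcal'$.
\end{proof}

\subsection{Minimal cosilting classes}
A module $C$ is \emph{cosilting} if it is the kernel of a map $\omega$ between injective modules such that $\Cogen C=\{M\mid\Hom_A(M,\omega)\text{ is surjective}\}$. By the Snake Lemma, this class is closed under extensions.

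\begin{definition}[{\cite[Definition 4.11]{AH}}]
A cosilting module $C$, and its class $\Cogen C$, are \emph{minimal} if there is an exact sequence $0\to C_1\to C_0\xrightarrow{g}A^+$ such that
\begin{itemize}
\item $C_1\in\Prod C$, and $g$ is a $\Cogen C$-precover, that is, $C_0\in\Cogen C$ and $\Hom_A(M,g)$ is surjective for all $M\in\Cogen C$;
\item $\Cogen C\cap{}^{\perp_0}C_1$ is bireflective, and $\Hom_A(C_0,C_1)=0$.
\end{itemize}
\end{definition}

The following is \cite[Corollary 4.18]{AH}.

\begin{proposition}\label{modules}
The assignment $\Xcal\mapsto\Cogen\Xcal$ is a bijection from the extension closed bireflective subcategories of $\AMod$ to the minimal cosilting classes.
\end{proposition}
\begin{proof}
Let $\Xcal$ correspond to $\lambda$, and put $C=B^+\oplus\Ker\lambda^+$. Then $\Cogen C=\Cogen B^+=\Ccal$. Represent $B\oplus I[1]$ by a map $\varphi$ between flat right modules in degrees $-1$ and $0$. Then $\omega=\varphi^+$ is a map between injective modules with kernel $C$. The map $\Hom_A(M,\omega)\cong(\varphi\otimes_AM)^+$ is surjective if and only if $\Tor_1^A(B,M)=0=H^0\Gamma M$. By \eqref{eta} and Lemma~\ref{gamma} this says that $M\in\Ccal$, so $C$ is cosilting.

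Take $g=\lambda^+\colon B^+\to A^+$ and $C_1=\Ker\lambda^+$. For $M\in\Ccal$, the map $\Hom_A(M,g)\cong\eta_M^+$ is surjective, and its kernel $\Hom_A(M,C_1)$ vanishes exactly when $\eta_M$ is bijective. So $g$ is a precover and $\Ccal\cap{}^{\perp_0}C_1=\Xcal$. This class contains $C_0=B^+$, so $C$ is minimal.

Conversely, let $C$ be any minimal cosilting module. The bireflective class $\Xcal=\Cogen C\cap{}^{\perp_0}C_1$ is closed under extensions and contains $C_0$. Every module in $\Cogen C$ embeds in a power of $A^+$, and the embedding lifts along $g$ to a power of $C_0$. Hence $\Cogen C=\Cogen\Xcal$. Finally, the assignment is injective by Lemma~\ref{kercoker}.
\end{proof}

\section{TTF triples and chains of epimorphisms}

We first build a TTF triple from a chain, then decide when it comes from a cosilting object, and finally recover the chain from the triple.

\subsection{The TTF triple of a chain}\label{construction}
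Fix a $\Z$-indexed chain $\cdots\le\lambda_n\le\lambda_{n+1}\le\cdots$ of homological ring epimorphisms $\lambda_n\colon A\to B_n$. Let $\mu_n\colon B_{n+1}\to B_n$ be the ring homomorphism with $\mu_n\lambda_{n+1}=\lambda_n$. We write $\Xcal_n$, $\Ccal_n$, $I_n$, $\Gamma_n$, $\Lcal_n$ for the data attached to $\lambda_n$. Thus $\Xcal_n\subseteq\Xcal_{n+1}$ and $\Lcal_n\supseteq\Lcal_{n+1}$, and each $\Lcal_n$ is determined on cohomology by Lemma~\ref{split}. Put
\[
\Vcal=\{X\in\DD\mid\Gamma_nX\in\DD^{>n}\text{ for all }n\},\qquad\Ucal={}^{\perp_0}\Vcal,\qquad\Wcal=\Vcal^{\perp_0}.
\]
Clearly $\Vcal$ is closed under summands and under $[-1]$.

\begin{lemma}\label{coaisle}
\begin{enumerate}
\item We have $\Vcal=\{X\mid H^n(X)\in\Ccal_n\cap\Xcal_{n+1}\text{ for all }n\}$, and $\Vcal$ is definable.
\item If $X$ is a complex with $X^n\in\Xcal_n$ for all $n$, then $X\in\Vcal$.
\item We have $\Lcal_n\cap\DD^{\le n}\subseteq\Ucal$ for all $n$.
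\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{split}, it suffices to check the equality for $X=M[-j]$ with $M$ a module. The condition $\Gamma_nX\in\DD^{>n}$ is empty for $n<j$. It reads $H^0\Gamma_jM=0$ for $n=j$, and $\Gamma_nM=0$ for $n>j$. Now apply Lemma~\ref{gamma}. The equality shows that $\Vcal$ is closed under products, so $\Vcal$ is definable by Lemma~\ref{definable}.

(2) Let $X'$ be the subcomplex formed by the terms of degree $>n$. Then $X/X'$ is a complex of $B_n$-modules, so $\Gamma_nX\cong\Gamma_nX'\in\DD^{>n}$.

(3) For $L\in\Lcal_n\cap\DD^{\le n}$ and $V\in\Vcal$, we have $\Hom(L,V)\cong\Hom(L,\Gamma_nV)=0$.
\end{proof}

The first torsion pair comes from the usual iteration of approximations, as in \cite{AJS}.

\begin{proposition}\label{t}
The pair $(\Ucal,\Vcal)$ is a t-structure.
\end{proposition}
\begin{proof}
Given $X=X_0$, define objects $X_i$ recursively by triangles
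\[
U_i=\bigoplus_{n\in\Z}\tau^{\le n}\Gamma_nX_i\longrightarrow X_i\longrightarrow X_{i+1}\longrightarrow U_i[1],
\]
and let $Y$ be their homotopy colimit. The $n$-th summand of $U_i$ lies in $\Lcal_n\cap\DD^{\le n}$, so $U_i\in\Ucal$. Since $\Gamma_n$ is the coreflection onto $\Lcal_n$, it sends the map $\tau^{\le n}\Gamma_nX_i\to X_i$ to the canonical map $\tau^{\le n}\Gamma_nX_i\to\Gamma_nX_i$. Hence for $j\le n$ the functor $H^j\Gamma_n$ sends $U_i\to X_i$ to a surjection, and $X_i\to X_{i+1}$ to zero. It follows that $H^j\Gamma_nY=\varinjlim H^j\Gamma_nX_i=0$ for $j\le n$, that is, $Y\in\Vcal$.

Let $V\in\Vcal$. The maps $\Hom(X_{i+1},V[k])\to\Hom(X_i,V[k])$ are bijective for $k\le0$ and injective for $k=1$. By the Milnor sequence, $\Hom(Y,V[k])\to\Hom(X,V[k])$ is bijective for $k=0$ and injective for $k=1$. Thus $\Cone(X\to Y)[-1]\in\Ucal$.
\end{proof}

For the second torsion pair, let $E$ be any complex. Define a complex $RE$ by
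\[
(RE)^n=\Hom_A(B_n,E^n),\qquad d(\phi)=d_E\circ\phi\circ\mu_n.
\]
Evaluation at $1$ is a chain map $RE\to E$. We denote its mapping cone by $W(E)$.

\begin{proposition}\label{cot}
If $E=\varprojlim E_i$ is as in {\rm(I)}, then $RE\in\Vcal$ and $W(E)\in\Wcal$. Consequently, $(\Vcal,\Wcal)$ is a co-t-structure.
\end{proposition}
\begin{proof}
The first claim is Lemma~\ref{coaisle}(2). For the second, note that $W$, as a functor on complexes, preserves products, inverse limits and degreewise split exact sequences. Let $V\in\Vcal$. We have $W(A^+[-n])\cong I_n^+[-n]$, and by \eqref{adj}
\[
\Hom(V,I_n^+[-n])\cong(H^n\Gamma_nV)^+=0.
\]
Therefore $\Hom(V,W(K_i))=0$, where $K_i=\Ker(E_{i+1}\to E_i)$. By induction, $\Hom(V,W(E_i))=0$ for all $i$. Moreover, the maps
\[
\Hom(V,W(E_{i+1})[-1])\to\Hom(V,W(E_i)[-1])
\]
are surjective. Since $W(E)$ is the limit of the tower of surjections $W(E_{i+1})\to W(E_i)$, the Milnor sequence gives $\Hom(V,W(E))=0$.
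\end{proof}

\subsection{The cosilting object}
We keep the notation of subsection~\ref{construction}. The next result and the object $C$ are those of \cite[Proposition 5.7]{AH}, whose argument we streamline.

\begin{proposition}\label{cosilting}
The t-structure $(\Ucal,\Vcal)$ is induced by a cosilting object if and only if
\begin{equation}\label{zeros}
\bigcap_{n\in\Z}\Xcal_n=0\qquad\text{and}\qquad\bigcap_{n\in\Z}\Lcal_n=0.
\end{equation}
In that case it is induced by the pure-injective object $C=\prod_{n\in\Z}\Cone(\mu_n)^+[-n]$.
\end{proposition}
\begin{proof}
Suppose that a cosilting object $C'$ induces $(\Ucal,\Vcal)$. If all shifts of an object lie in $\Ucal$, or all lie in $\Vcal$, then the object belongs to ${}^{\perp_\Z}C'\subseteq\Ucal\cap\Vcal=0$. By Lemma~\ref{coaisle}, this applies to every module in $\bigcap\Lcal_n$ and to every module in $\bigcap\Xcal_n$. Since $\bigcap\Lcal_n$ is determined on cohomology, \eqref{zeros} follows.

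Now assume \eqref{zeros}. Each $\Cone(\mu_n)$ is quasi-isomorphic to a bounded complex of flat right modules, so $C$ is pure-injective. The term of $C$ in degree $n$ is $B_n^+\oplus B_n^+$, so $C\in\Vcal$ by Lemma~\ref{coaisle}(2). Put $\Delta_n=\Cone(\mu_n)[-1]\lten-$. By \eqref{adj},
\[
{}^{\perp_{>0}}C=\{X\mid\Delta_nX\in\DD^{>n}\text{ for all }n\}.
\]
The chain map $(\mathrm{id},\mu_n)\colon I_{n+1}\to I_n$ yields triangles
\[
\Gamma_{n+1}X\to\Gamma_nX\to\Delta_nX\to\Gamma_{n+1}X[1],
\]
which show at once that $\Vcal\subseteq{}^{\perp_{>0}}C$. Conversely, for $X\in{}^{\perp_{>0}}C$ and $j\le n$, they give
\[
H^j\Gamma_nX\cong H^j\Gamma_{n+1}X\cong H^j\Gamma_{n+2}X\cong\cdots.
\]
This module lies in $\Lcal_m$ for all $m\ge n$, so it is zero. Hence $\Vcal={}^{\perp_{>0}}C$.

Since $C\in\Vcal$, we have $\Ucal\subseteq{}^{\perp_{\le0}}C$. Let $X\in{}^{\perp_{\le0}}C$, and take a triangle $U\to X\to V\to U[1]$ with $U\in\Ucal$ and $V\in\Vcal$. Then $V$ lies in both ${}^{\perp_{\le0}}C$ and ${}^{\perp_{>0}}C$, so all its shifts lie in ${}^{\perp_{>0}}C=\Vcal$. By Lemma~\ref{coaisle}(1), its cohomologies lie in $\bigcap\Xcal_n=0$. Thus $X\cong U\in\Ucal$.
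\end{proof}

\begin{remark}
The results of the last two subsections hold over an arbitrary ring, provided that each $B_n$ has flat dimension at most one as a right module. Indeed, Lemma~\ref{split} was applied only to shifts of $B_n$ and $I_n$. These are represented by two-term complexes of flat modules, for which the K\"unneth sequence gives the same conclusion.
\end{remark}

\subsection{Recovering the chain}
For a subcategory $\Vcal\subseteq\DD$, put $\Vcal_n=\{H^n(X)\mid X\in\Vcal\}$.

\begin{definition}[{\cite[Definition 5.11]{AH}}]
A cosuspended TTF triple $(\Ucal,\Vcal,\Wcal)$ is \emph{minimal} if $\Vcal$ is definable and each $\Cogen\Vcal_n$ is a minimal cosilting class. A pure-injective cosilting object $C$ is \emph{minimal} if ${}^{\perp_{>0}}C$ is the middle class of such a triple. Two chains of ring epimorphisms are \emph{equivalent} if they have the same bireflective subcategories $\Xcal_n$.
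\end{definition}

\begin{proposition}\label{converse}
Let $(\Ucal,\Vcal,\Wcal)$ be a minimal cosuspended TTF triple. Put $\Ccal_n=\Cogen\Vcal_n$, and let $\Xcal_n$ be the extension closed bireflective subcategory with $\Cogen\Xcal_n=\Ccal_n$. Then $\Xcal_n\subseteq\Xcal_{n+1}$ for all $n$, and
\[
\Vcal=\{X\mid H^n(X)\in\Ccal_n\cap\Xcal_{n+1}\text{ for all }n\}.
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{split}, $\Vcal_n=\{M\mid M[-n]\in\Vcal\}$ and $\Vcal=\{X\mid H^n(X)\in\Vcal_n\text{ for all }n\}$. So $\Vcal_n$ is closed under products, and $\Ccal_n$ consists of the submodules of its members. Also $\Vcal_n\subseteq\Vcal_{n+1}$, whence $\Ccal_n\subseteq\Ccal_{n+1}$. A map $f\colon N\to N'$ with $N\in\Vcal_n$ and $N'\in\Vcal_{n+1}$, viewed as a complex in degrees $n$ and $n+1$, is an extension of two objects of $\Vcal$. Hence, as in \cite[Proposition 3.7]{BH},
\begin{equation}\label{narrow}
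\Ker f\in\Vcal_n\qquad\text{and}\qquad\Coker f\in\Vcal_{n+1}.
\end{equation}

Let $M\in\Vcal_n$. Choose embeddings $M\subseteq Y\subseteq N'$ with $Y\in\Xcal_{n+1}$ and $N'\in\Vcal_{n+1}$. By \eqref{narrow}, $N'/M\in\Vcal_{n+1}$, so $Y/M\in\Ccal_{n+1}$. By Lemma~\ref{kercoker}, $M=\Ker(Y\to Y/M)\in\Xcal_{n+1}$.

Next, let $M$ lie in $\Xcal_n$ or in $\Ccal_n\cap\Xcal_{n+1}$, and embed it in some $N\in\Vcal_n$. In either case Lemma~\ref{kercoker} gives $N/M\in\Ccal_{n+1}$, so $N/M$ embeds in some $N'\in\Vcal_{n+1}$. By \eqref{narrow}, $M=\Ker(N\to N')\in\Vcal_n$.

Together, the two steps show that $\Xcal_n\subseteq\Vcal_n=\Ccal_n\cap\Xcal_{n+1}$.
\end{proof}

We have arrived at the parametrization theorem.

\begin{theorem}[{\cite[Theorem 5.12]{AH}}]\label{main}
Let $A$ be a ring of weak global dimension at most one. Assigning to a chain the triple $(\Ucal,\Vcal,\Wcal)$ of subsection~\ref{construction} gives a bijection between
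\begin{enumerate}
\item[(i)] chains $\cdots\le\lambda_n\le\lambda_{n+1}\le\cdots$ of homological ring epimorphisms starting in $A$, up to equivalence, and
\item[(ii)] minimal cosuspended TTF triples in $\DD(\AMod)$.
\end{enumerate}
It restricts to a bijection between
\begin{enumerate}
\item[(i$'$)] the chains which satisfy \eqref{zeros}, up to equivalence, and
\item[(ii$'$)] minimal cosilting objects in $\DD(\AMod)$, up to equivalence.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{coaisle} and Propositions~\ref{t} and~\ref{cot}, a chain gives a cosuspended TTF triple with $\Vcal$ definable and $\Xcal_n\subseteq\Vcal_n\subseteq\Ccal_n$. So $\Cogen\Vcal_n=\Cogen\Xcal_n$. By Proposition~\ref{modules}, the triple is minimal and determines every $\Xcal_n$. By Proposition~\ref{converse} and Lemma~\ref{coaisle}(1), every minimal triple arises in this way. The second bijection follows from Proposition~\ref{cosilting}.
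\end{proof}

\section{Hereditary rings}

In this section $A$ is left hereditary. Every projective module is then a direct sum of finitely generated ones \cite{Al}, and every complex is isomorphic in $\DD$ to both the sum and the product of its shifted cohomologies. A t-structure $(\Ucal,\Vcal)$ is \emph{homotopically smashing} if $\Vcal$ is closed under directed homotopy colimits, and \emph{compactly generated} if $\Vcal=\Scal^{\perp_0}$ for a set $\Scal$ of compact objects.

The proof below follows the plan of \cite{AH}, including its use of the approximations from \cite[Lemma 5.2]{KS}. The difference is that we take direct limits only of modules, so the t-structure need not be lifted to coherent diagrams as in \cite{SSV}.

\begin{theorem}[{\cite[Theorem 3.11]{AH}}]
Over a left hereditary ring, every homotopically smashing t-structure $(\Ucal,\Vcal)$ is compactly generated.
\end{theorem}
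\begin{proof}
Both classes are determined on cohomology. Hence $\Ucal_n={}^{\perp_0}\Vcal_n\cap{}^{\perp_1}\Vcal_{n-1}$, and $\Vcal_n$ is closed under direct limits. Applying $H^n$ to the truncation triangle of $F[-n]$ gives, functorially in the module $F$, an exact sequence
\[
0\to tF\to F\to vF
\]
in which $vF\in\Vcal_n$ and $tF$ is a quotient of a module in $\Ucal_n$.

Let $M\in\Ucal_n$. Take a projective resolution $0\to P\to Q\to M\to0$, and decompose $P$ and $Q$ into finitely generated summands. Then $M$ is the direct limit of the modules $F=Q'/P'$, where $P'$ and $Q'$ are finite subsums of $P$ and $Q$ with $P'\subseteq Q'$. A map from $P'$ to a module in $\Vcal_{n-1}$ extends to $P$, and then to $Q$. So $F$ lies in ${}^{\perp_1}\Vcal_{n-1}$, and so does its submodule $tF$. Therefore $tF\in\Ucal_n$.

Write $tF=Q''/P'$ with $Q''\subseteq Q'$, and decompose the projective module $Q''$ into finitely generated summands. As $P'$ lies in a finite subsum, $tF$ is a direct sum of finitely presented modules. These belong to $\Ucal_n$ and are compact in $\DD$. Further, the quotient $M/\varinjlim tF$ embeds in $\varinjlim vF\in\Vcal_n$, so it is zero. Thus $M=\varinjlim tF$.

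Let $\Scal$ be the set of compact objects in $\Ucal$, up to isomorphism, and let $Y\in\Scal^{\perp_0}$. Then $\Hom(tF[-n],Y)=0=\Hom(tF[-n+1],Y)$, and so
\[
\Hom_A(tF,H^nY)=\Ext^1_A(tF,H^{n-1}Y)=\Hom_A(tF,H^{n-1}Y)=0.
\]
In the canonical presentation $0\to K\to\bigoplus tF\to M\to0$ of the direct limit, $K$ is a quotient of a direct sum of modules $tF$. It follows that $\Hom_A(M,H^nY)=0=\Ext^1_A(M,H^{n-1}Y)$, that is, $\Hom(M[-n],Y)=0$. Since $n$ and $M$ were arbitrary, $Y\in\Vcal$. Hence $\Vcal=\Scal^{\perp_0}$.
\end{proof}

\end{document}
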